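\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Hol}{\mathcal C}
\newcommand{\Sob}{\mathcal S}
\newcommand{\UU}{\mathcal U}
\newcommand{\TT}{\mathcal T}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}
\title[The sharp H\"older exponent for the arithmetic variance]
{The sharp H\"older exponent for the variance of arithmetic measures on the modular surface}
\author{Claude}
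\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Fluctuations of closed geodesics}
Let $\Phi^t$ be the geodesic flow of a hyperbolic surface, and let $F$ be an observable of mean zero on the unit tangent bundle. For compact surfaces, Lalley \cite{Lalley} proved a central limit theorem for the integrals of $F$ over closed geodesics. Its variance comes from the hermitian form
$$
V(F_1,F_2)=\int_{-\infty}^\infty\langle F_1\circ\Phi^t,F_2\rangle\,dt .
$$
Correlations decay exponentially for H\"older observables \cite{Ratner}, so this form is defined whatever the H\"older exponent. We shall see that the variance of closed geodesics grouped by discriminant behaves differently: it has a critical exponent, equal to $1/3$.

\subsection{The arithmetic measures}
Let $G=\PSL_2(\R)$, $\Gamma=\PSL_2(\Z)$, and let $\M=\Gamma\backslash G$ be the unit tangent bundle of the modular surface. Unless we say otherwise, a discriminant is a positive non-square integer $d\equiv0,1\bmod 4$. Each class of integral binary quadratic forms of discriminant $d$, primitive or not, determines an oriented closed geodesic. Let $\mu_d$ be the sum of the arc-length measures of these geodesics, each traversed once; this is the normalization of \cite[\S6]{LRS}. The mass of $\mu_d$ is $d^{1/2+o(1)}$, and $\mu_d$ becomes equidistributed by the work of Iwaniec \cite{Iwaniec} and Duke \cite{Duke}. For $X\ge5$ put
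\begin{align*}
E_X(F)&=\frac1{\#\{d\le X\}}\sum_{d\le X}\frac{\mu_d(F)}{d^{1/4}},\\
B_X(F_1,F_2)&=\frac1{\#\{d\le X\}}\sum_{d\le X}\frac{\mu_d(F_1)\overline{\mu_d(F_2)}}{d^{1/2}} .
\end{align*}
We abbreviate $B_X(F,F)$ to $B_X(F)$, and likewise for other forms.

Write $L^2_{cusp}(\M)=\bigoplus_j\UU_j$, where $\UU_j$ is the space of a Hecke--Maass representation $\pi_j$, or the sum of a holomorphic Hecke representation $\pi_j$ and its conjugate. Let $\Pi_j$ be the projection to $\UU_j$. Let $V^{sym}$ be the form $V$ evaluated after averaging both observables over time reversal and orientation reversal. Luo, Rudnick and Sarnak \cite[Theorems 1.1 and 1.2]{LRS} treat observables which are \emph{smooth, $\SO(2)$-finite and cuspidal}. They show that $E_X\to0$, that $B_X$ has a limit $B$ for which the $\UU_j$ are orthogonal, and that
\begin{equation}\label{LRS}
B|_{\UU_j}=c_jL(\tfrac12,\pi_j)\,V^{sym}|_{\UU_j}.
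\end{equation}
The constant $c_j>0$ depends only on whether $\pi_j$ is holomorphic.

\subsection{Results}
Give $\M$ the metric induced by a left-invariant Riemannian metric on $G$. For $0<\alpha\le1$, let $\Hol^\alpha$ be the Banach space of bounded, uniformly $\alpha$-H\"older functions of mean zero on $\M$, with norm $\|\cdot\|_\alpha$. No decay in the cusp is required. Our main result removes the three hypotheses above and gives a power saving.

\begin{theorem}\label{main}
Let $\frac13<\alpha\le1$. There are $\delta>0$ and a bounded hermitian form $B$ on $\Hol^\alpha$ such that for all $F,F_1,F_2\in\Hol^\alpha$,
$$
E_X(F)\ll_\alpha X^{-\delta}\|F\|_\alpha,
$$
$$
B_X(F_1,F_2)=B(F_1,F_2)+O_\alpha\big(X^{-\delta}\|F_1\|_\alpha\|F_2\|_\alpha\big).
$$
If $F_1$ and $F_2$ are cuspidal then
\begin{equation}\label{formula}
B(F_1,F_2)=\sum_jc_jL(\tfrac12,\pi_j)\,V^{sym}(\Pi_jF_1,\Pi_jF_2),
\end{equation}
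and the series converges absolutely.
\end{theorem}

The range of $\alpha$ cannot be enlarged, even for cuspidal observables.

\begin{theorem}\label{sharp}
There is a cuspidal $F\in\Hol^{1/3}$ for which $B_X(F)$ has no finite limit. For every $\alpha<\frac13$ there is a cuspidal $F\in\Hol^\alpha$ for which $B_X(F)$ is unbounded.
\end{theorem}

So the arithmetic variance exists on $\Hol^\alpha$ if and only if $\alpha>1/3$. Since $\mu_d$ is invariant under the flow, some discontinuous observables are covered as well.

\begin{corollary}\label{discs}
Let $D$ be an embedded hyperbolic disc in the modular surface, and let $F$ be its indicator function minus its mean. Then $E_X(F)\to0$ and $B_X(F)$ converges, both with a power saving.
\end{corollary}

In \cite[\S1.4]{LRS} it is conjectured that the variance is unchanged if the $\mu_d$ are ordered by length. Let $\epsilon_d$ be the fundamental solution of the Pell equation $t^2-du^2=4$, and define $B_L^{len}$ like $B_X$, but averaging over $\epsilon_d\le L$. For H\"older observables the two orderings are not equivalent.

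\begin{theorem}\label{length}
For every $\frac13<\alpha<\frac12$ there is $F\in\Hol^\alpha$ for which $B_L^{len}(F)$ is unbounded, although $B_X(F)$ converges.
\end{theorem}

\subsection{Remarks}
\subsubsection{}
The exponent has a simple explanation. The geodesics with $d\le X$ have total length $\asymp X^{3/2}$, so they fill the three-dimensional space $\M$ at scale $X^{-3/4}$. An $\alpha$-H\"older function of mean zero can be of size $X^{-3\alpha/4}$ along all of them. Then $\mu_d(F)$ is about $X^{1/2-3\alpha/4}$, which reaches $X^{1/4}$ at $\alpha=1/3$. The work lies in showing that no coarser scale does worse. The key estimate, Proposition~\ref{key}, says that a bounded observable oscillating at scale $1/T$ has $B_X\ll X^\eps T^{2/3}$. Its proof uses no bounds for $L$-functions.

\subsubsection{}
We know of no earlier theorem on the variance over $d$ for non-smooth observables. Humphries and Radziwi\l\l\ \cite{HR} and de Faveri \cite{dF} study a different variance for balls and annuli, in which $d$ is fixed and the centre is random. Humphries \cite{Humphries} quantifies Duke's theorem for individual $d$ in the Wasserstein distance.

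\subsubsection{}
Several ingredients are borrowed. The passage from a ternary vector to its orthogonal plane goes back to Gauss, Venkov and Linnik; see \cite{ELMV}. The spacing argument in \S\ref{nonzero} is a form of the double large sieve of Bombieri and Iwaniec \cite{BI}, and resembles the treatment of $\sqrt p$ modulo one by Balog and Harman; see \cite{Harman}. We use Baier's large sieve for square moduli \cite{Baier}. The argument of \S\ref{sec:theta} is a geometric version of the Rankin--Selberg method used in \cite{LRS}. A large sieve for class group characters of varying discriminant, different from our Proposition~\ref{sieve}, is due to Ditchen \cite{Ditchen}.

\subsubsection{}
Two things are not done here. The conjecture on ordering by length remains open for \emph{smooth} observables. Also, for non-cuspidal observables we prove that $B$ exists, but do not put it in spectral form.

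\subsection{Plan of the paper}
In \S\ref{sec:background} we replace an integral over a closed geodesic by a sum over the CM points lying on it. The geodesics through a CM point are the vectors of a definite binary lattice, and this leads to a large sieve inequality for binary forms. We prove it in \S\ref{sec:sieve}, after a counting lemma in \S\ref{sec:count}. In \S\ref{sec:key} we deduce the bound for oscillating observables, and \S\ref{sec:theta} deals with smooth observables of compact support. Theorems~\ref{sharp} and~\ref{length} are proved in \S\ref{sec:counter}, and Theorem~\ref{main} and its corollary in \S\ref{sec:main}.

\section{Background on geodesics and CM points}\label{sec:background}

\subsection{Notation}
Put $n(u)=\left(\begin{smallmatrix}1&u\\0&1\end{smallmatrix}\right)$, $a(y)=\operatorname{diag}(y^{1/2},y^{-1/2})$ and $a_s=a(e^s)$. The Lie algebra $\mathfrak g$ acts by left-invariant vector fields. Let $H$ generate the geodesic flow $g\mapsto ga_s$, and let $W$ generate the rotation of the tangent vector at unit speed. Write $\Sob_k(F)$ for the supremum of the derivatives of $F$ of order at most $k$, taken in a fixed basis $Z_1,Z_2,Z_3$ of $\mathfrak g$. The height of a point is $\hgt(\Gamma g)=\max_{\gamma\in\Gamma}\Im(\gamma gi)\ge\sqrt3/2$.

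The number $\eps>0$ is arbitrarily small and may change from line to line. A star restricts a sum to primitive vectors or to invertible residues. We fix a Schwartz function $\Omega\ge0$ with $\Omega\ge1$ on $[-1,1]$ and with Fourier transform supported in $[-1,1]$. We use the elementary bound
\begin{equation}\label{roots}
\#\{b\bmod c: b^2\equiv m \bmod c\}\ll c^\eps\sum_{t^2\mid(c,m)}t .
\end{equation}

\subsection{The lattice of binary forms}
Let $\Lambda=\Z^3$ be the lattice of forms $[a,b,c]$, with the quadratic form $q=b^2-4ac$. Its Gram determinant is $-4$. The group $G$ acts simply transitively on the orthogonal pairs $(x,v)$ of real forms with $q(x)=1$, $q(v)=-1$ and $v$ positive definite. Thus a function on $\M$ is a $\Gamma$-invariant function $F(x,v)$, which we extend to be invariant under positive scalings of $x$ and of $v$. The flow fixes $x$ and moves $v$ along a hyperbola $\ell_x\subset x^\perp$. The field $W$ fixes $v$ and rotates $x$ in the Euclidean plane $v^\perp$. In these terms
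\begin{equation}\label{mu}
\mu_d(F)=\sum_{x\in\Gamma\backslash\Lambda,\ q(x)=d}\ \int_{\Gamma_x\backslash\ell_x}F(x,v)\,ds(v).
\end{equation}
Let $\nu_d$ be the part of this sum with $x$ primitive, so that $\mu_d=\sum_{t^2\mid d}\nu_{d/t^2}$.

The geodesic of $[a,b,c]$ rises to imaginary part $\sqrt d/2|a|$, and spends time $O(\log d)$ above $1/2$. Counting $b$ modulo $2a$ by \eqref{roots}, we get
\begin{equation}\label{mass}
\mu_d\{\hgt\ge Y\}\ll d^{1/2+\eps}/Y\qquad(Y\gg1).
\end{equation}
Counting reduced forms gives
\begin{equation}\label{CMcount}
\#\{v\in\Gamma\backslash\Lambda \text{ positive definite}: |q(v)|\le2\Delta,\ \hgt(v)\ge Y\}\ll\Delta^{3/2}/Y .
\end{equation}

We need the following form of Linnik's basic lemma.

\begin{lemma}[{\cite[Proposition 3.4]{ELMV}}]\label{basic}
Let $Q=[A,B,C]$ be a non-degenerate integral binary form, and let $t^2$ be the largest square dividing $(A,B,C)$. The number of $\Gamma$-orbits of isometric embeddings of $(\Z^2,Q)$ in $(\Lambda,q)$ is $\ll t\max(|A|,|B|,|C|)^\eps$.
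\end{lemma}

For a primitive $x=[a,b,c]$ with $q(x)\ne0$, the lattice $\Lambda_x=\Lambda\cap x^\perp$ has Gram determinant $-4q(x)/\iota^2$. Here $\iota=\gcd(2a,b,2c)$ is $2$ or $1$ according as $q(x)$ is even or odd. For a positive definite binary form write $D([A,B,C])=4AC-B^2$. If $v$ is primitive and positive definite, the form $Q_v=q|_{\Lambda_v}$ therefore has $D(Q_v)=4|q(v)|$ or $16|q(v)|$. A basis of $\Lambda_v$ extends to one of $\Lambda$, so the content of $Q_v$ divides $8$. By Lemma~\ref{basic},
\begin{equation}\label{mult}
\text{a class $Q$ occurs as $Q_v$ for $O(D(Q)^\eps)$ orbits of $v$.}
\end{equation}

\subsection{Sampling at CM points}
Fix $\psi\in C_c^\infty(1,2)$ with $\psi\ge0$ and $\int\psi=1$.

\begin{lemma}\label{sample}
Let $f$ be smooth on $\M$, supported in $\hgt\ge Y\gg1$, with $|f|,|Hf|\ll1$. For $X<d\le2X$ and $1\le\Delta\le X$,
$$
\nu_d(f)=\frac{4\zeta(2)\sqrt d}{\iota\Delta}\sum_{(x,v)}\psi\Big(\frac{|q(v)|}\Delta\Big)f(x,v)+O\Big(\frac{X^{3/4+\eps}}{\sqrt{\Delta Y}}\Big).
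$$
The sum is over $\Gamma$-orbits of orthogonal pairs of primitive vectors of $\Lambda$ with $q(x)=d$ and $v$ positive definite.
\end{lemma}

\begin{proof}
Fix $x$, and parametrize $\ell_x$ by arc length as $v_s$. Let $|\cdot|_t$ be the norm on $x^\perp$ for which $v_t,\dot v_t$ are orthonormal, and let $\lambda(t)$ be the minimum of $\Lambda_x$ in this norm. The covolume of $\Lambda_x$ is $2\sqrt d/\iota$. As $d$ is not a square, every non-zero $w\in\Lambda_x$ has $q(w)\ne0$, and $|w|_t^2=|q(w)|\cosh2(t-t_w)$ for some $t_w$. In particular $1\le\lambda(t)\ll d^{1/4}$.

Take $\eta\in C_c^\infty(-1,1)$ of integral one, and set
$$
\Psi_t(\rho v_s)=\psi(\rho^2/\Delta)\,\eta(s-t)f(x,v_s)\qquad(\rho>0),
$$
with $\Psi_t=0$ elsewhere. In the norm $|\cdot|_t$ this function is bounded, is supported in $|w|_t\asymp\sqrt\Delta$, and has Lipschitz constant $O(\Delta^{-1/2})$. Using a reduced basis, its sum over any lattice of minimum $\lambda$ equals its integral divided by the covolume, up to $O(\sqrt\Delta/\lambda)$. M\"obius inversion then gives
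$$
\sums_{w\in\Lambda_x}\Psi_t(w)=\frac{\iota\Delta}{4\zeta(2)\sqrt d}\int\eta(s-t)f(x,v_s)\,ds+O\Big(\frac{X^\eps\sqrt\Delta}{\lambda(t)}\Big).
$$
Integrate over a period in $t$ and sum over $x$. The error occurs only where the height is $\gg Y$. By Cauchy's inequality and \eqref{mass}, it is enough to show that $\sum_x\int\lambda(t)^{-2}dt\ll X^\eps$.

An orbit of pairs $(x,w)$ with $w\in\Lambda_x$ and $q(w)=m$ contributes at most $\int_\R(|m|\cosh2t)^{-1}dt$ to this quantity, and only $0<|m|\ll\sqrt d$ is needed. Lemma~\ref{basic} for the form $[d,0,m]$ bounds the total by
$$
X^\eps\sum_{0<|m|\ll\sqrt d}\frac1{|m|}\sum_{h^2\mid(d,m)}h\ll X^{\eps}.\qedhere
$$
\end{proof}

\section{A congruence to square moduli}\label{sec:count}

Let $S$ be a set of integers in $(X,2X]$, and put $\widehat S(\theta)=\sum_{d\in S}e(d\theta)$. We shall use Baier's inequality (\cite{Baier}; see also \cite[Theorem 1]{BZ}): for a sequence $z_i$ supported on an interval of $N$ integers,
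\begin{equation}\label{Baier}
\sum_{n\le M}\ \sums_{b\bmod n^2}\Big|\sum_iz_i\,e\Big(\frac{bi}{n^2}\Big)\Big|^2\ll(MN)^\eps\big(M^3+N+\sqrt NM^2\big)\sum_i|z_i|^2 .
\end{equation}

\begin{lemma}\label{divisors}
For $1\le M\le X$, let $\mathcal D$ be the set of divisors of the squares $m^2$ with $m\le2M$. Then
$$
\sum_{D\in\mathcal D}\ \sums_{b\bmod D}|\widehat S(b/D)|^2\ll X^\eps\,\Xi\,|S|,\qquad\Xi:=X+M^3+\sqrt XM^2 .
$$
\end{lemma}

\begin{proof}
The classical large sieve handles $D\le\sqrt X$. Write the remaining $D$ as $D_0n^2$ with $D_0$ squarefree. Then $D_0n\le2M$, and hence $D_0\le4M^2/\sqrt X$. Fix $D_0$, write $b=b_0+n^2t$ with $(b_0,n)=1$, and extend the sum to all $t\bmod D_0$. This produces a factor $D_0$ and splits $S$ into classes modulo $D_0$. Applying \eqref{Baier} to each class, we bound the contribution of $D_0$ by
$$
X^\eps\big(M^3D_0^{-2}+X+\sqrt XM^2D_0^{-3/2}\big)|S| .
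$$
Now sum over $D_0$.
\end{proof}

\begin{lemma}\label{count}
Let $1\le K,R\le X$. The number of solutions of
$$
k^2d\equiv jr^2\bmod k_1^2,\qquad(k,r)=(k_1,r),
$$
with $d\in S$, $1\le r\le R$, $1\le k,k_1\le K$, $k\le2k_1$ and $|j|\le K$ is
$$
\ll X^\eps KR\,\big(|S|+X/R+K\sqrt X+K^2\big).
$$
\end{lemma}

\begin{proof}
Put $c=(k,r)$, and write $r=cr'$, $k=chk'$, $k_1=chm$ with $(k',m)=1$. Then $(hk'm,r')=1$. The congruence forces $j=h^2j'$ and becomes
\begin{equation}\label{cong}
k'^2d\equiv j'r'^2\bmod m^2,\qquad k',m,r'\text{ pairwise coprime}.
\end{equation}
Fix $c$, $h$ and a dyadic range $M\le m<2M$. With $J=K/h$ and $R'=R/c$ we have $M\le J/c$, $k'\le4M$, $|j'|\le J$ and $r'\le R'$. Since $\sum_{c,h}JR'\ll X^\eps KR$, it suffices to bound the number of solutions of \eqref{cong} by
\begin{equation}\label{goal}
X^\eps JR'\,\big(|S|+X/R+K\sqrt X+K^2\big).
\end{equation}

\emph{Case 1: $J\le R$.} Here $M\le R'$. Fix $d$. If $j'=0$ then $m^2\mid d$, which leaves $O(X^\eps MR')$ solutions. If $j'\ne0$, fix $m$ and put $g=(d,m^2)$. Then $(j',m^2)=g$, so there are $O(J/g)$ choices for $j'$. For each of them, $k'/r'$ lies in one of $O(X^\eps)$ classes modulo $m^2/g$. Each class puts $(k',r')$ in a lattice of index $m^2/g$. Such a lattice has $O(1+MR'g/m^2)$ primitive points in our box. Summing over $j'$ and $m$, we get $\ll X^\eps(MJ+JR')\ll X^\eps JR'$ solutions for each $d$.

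\emph{Case 2: $J>R$.} Fix $r'$. Majorize the range of $j'$ by $\Omega(j'/J)$ and apply Poisson summation. The number of solutions is
\begin{equation}\label{poissonj}
\ll J|S|+\frac J{M^2}\sum_m\sum_{k'}\sum_{1\le l\le L}\Big|\widehat S\Big(\frac{lk'^2\overline{r'}^2}{m^2}\Big)\Big|,\qquad L=\frac{4M^2}J\le4M .
\end{equation}
Put $g=(l,m^2)$, $l=gl'$ and $D=m^2/g$. For invertible $b\bmod D$, let $N_{m,g}(b)$ count the pairs $(l',k')$ with $l'k'^2\overline{r'}^2\equiv b\bmod D$.

By the divisor bound, a sum of Dirichlet characters modulo $D$ over a subset of $[1,N]$ has fourth power mean $\ll X^\eps N^2(1+N^2/D)$. The map $\chi\mapsto\chi^2$ has fibres of size $O(X^\eps)$. Also $(L/g)^2\ll D$ and $M^2\ll gD$. Orthogonality of characters and Cauchy's inequality therefore give
$$
\sums_{b\bmod D}N_{m,g}(b)^2\ll X^\eps\cdot\frac Lg\cdot M\sqrt g=X^\eps LMg^{-1/2}.
$$
Apply Cauchy's inequality with weights $g^{\pm1/2}$. The triple sum in \eqref{poissonj} is
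$$
\ll X^\eps(LM^2)^{1/2}\Big(\sum_m\sum_{D\mid m^2}\frac{\sqrt D}m\sums_{b\bmod D}|\widehat S(b/D)|^2\Big)^{1/2}.
$$
A given $D$ divides $m^2$ for at most $2M/\sqrt D$ values of $m$. By Lemma~\ref{divisors}, \eqref{poissonj} is
$$
\ll J|S|+X^\eps(J\,\Xi\,|S|)^{1/2}\ll X^\eps J(|S|+\Xi/J).
$$
As $J>R$ and $M\le J\le K$, we have $\Xi/J\le X/R+K^2+K\sqrt X$. Summing over $r'$ gives \eqref{goal}.
\end{proof}

\section{A large sieve for definite binary forms}\label{sec:sieve}

Given $1\le T\le X^{3/4}$, define
\begin{equation}\label{param}
K=T^{2/3},\qquad R=\sqrt X/K,\qquad\Delta=X/K .
\end{equation}
Then $R\ge1$, $TR\sqrt\Delta=X$ and $R\sqrt X=\Delta$. For a positive definite form $Q$, let $\theta_Q(u)$ be the polar angle of $u$ in the Euclidean plane $(\R^2,Q)$.

\begin{proposition}\label{sieve}
Let $S\subset(X,2X]$ be a set of at least $X/R$ integers, and let $|a_d|\le1$ be supported on $S$. Then
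$$
\sum_Q\sum_{|n|\le T}\frac{n^2}{T^2}\Big|\sums_{u\in\Z^2}a_{Q(u)}e^{in\theta_Q(u)}\Big|^2\ll X^\eps\,T\Delta\,|S|,
$$
where $Q$ runs over the classes of positive definite integral forms with $\Delta\le D(Q)\le32\Delta$.
\end{proposition}

The right side is the size of the diagonal. The factor $n^2/T^2$ is essential, as it removes a main term. The proof occupies the rest of this section.

\subsection{Opening the square}
Choose an even $\eta\in C_c^\infty(-1,1)$ whose transform $\int\eta(t)e^{-i\xi t}dt$ is non-negative, and at least $1$ for $|\xi|\le1$. Put $w=-\eta''$. Its transform is non-negative, it majorizes $\xi^2$ on $[-1,1]$, and $\int_0^\infty w=0$. Choose $\psi_1\in C_c^\infty(0,\infty)$, non-negative and at least $1$ on $[1,32]$. By positivity and Poisson summation in $n$, the sum in the proposition is $\ll T\Sigma$, where
$$
\Sigma=\sum_{(Q,u,u')}\psi_1(D(Q)/\Delta)\,w(T\theta)\,a_{Q(u)}\overline{a_{Q(u')}} .
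$$
Here $(Q,u,u')$ runs over $\SL_2(\Z)$-orbits with $u,u'$ primitive, and $\theta\in[0,\pi]$ is the angle between $u$ and $u'$. We must show that $\Sigma\ll X^\eps\Delta|S|$.

Put $r=\det(u,u')$, $d=Q(u)$, $d'=Q(u')$ and $D=D(Q)$. If $r=0$ then $u'=u$, since $w(T\pi)=0$. The orbits of $(Q,u)$ correspond to the forms $[d,B,C]$ with $B\bmod 2d$ and $B^2\equiv-D\bmod4d$. By \eqref{roots} they contribute $O(X^\eps\Delta|S|)$. The terms with $r<0$ are conjugate to those with $r>0$.

For $r>0$, each orbit has a unique representative with $u=(1,0)$, $u'=(s,r)$, $0\le s<r$ and $(s,r)=1$. Write $Q=[d,B,C]$ and $n=2ds+Br$. Then $d'=ds^2+Bsr+Cr^2$, and
\begin{equation}\label{polar}
n=2\sqrt{dd'}\cos\theta,\qquad r\sqrt D=2\sqrt{dd'}\sin\theta .
\end{equation}
Given $d,d',r,s,n$, the numbers $B$ and $C$ are integers exactly when
$$
ds^2\equiv d'\bmod r,\qquad n\equiv ds+d'\bar s\bmod r^2,
$$
where $\bar s$ is the inverse modulo $r^2$.

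Put $\rho=r/R$, $z=dd'/X^2$ and $n=2\sqrt{dd'}-r^2y/K$. Then
$$
\frac D\Delta=4y\sqrt z-\frac{\rho^2y^2}{T^2},\qquad\sin\frac\theta2=\frac{\rho\sqrt y}{2Tz^{1/4}} .
$$
For $z\asymp1$, the weight $f(\rho,y,z)=\psi_1(D/\Delta)w(T\theta)$ is thus supported in $y\asymp1$, $\rho\ll1$. All its derivatives are bounded uniformly in $T$. By \eqref{polar} we have $r^{-2}dn\,dr=(2\sqrt D)^{-1}d\theta\,dD$. Since $\int_0^\infty w=0$, it follows that
\begin{equation}\label{meanzero}
\int_0^\infty\!\!\int f(\rho,y,z)\,dy\,d\rho=0\quad\text{for each }z .
\end{equation}

Now apply Poisson summation to $n$ modulo $r^2$. Insert a smooth cutoff in $z$ equal to $1$ on $[1,4]$, and separate $d$ from $d'$ by Mellin inversion in $z$. The terms with $r>0$ become an integral, against a weight $O((1+|t|)^{-2})\,dt$, of sums of the form
\begin{equation}\label{dual}
\frac1K\sum_{1\le r\ll R}\sum_{k\in\Z}\Phi\Big(\frac rR,\frac kK\Big)\sum_{d,d'}a'_d\,a''_{d'}\,\TT_r(k;d,d')\,e\Big(-\frac{2k\sqrt{dd'}}{r^2}\Big),
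\end{equation}
where
$$
\TT_r(k;d,d')=\sums_{\substack{s\bmod r\\ ds^2\equiv d'\bmod r}}e\Big(\frac{k(ds+d'\bar s)}{r^2}\Big).
$$
The summand of $\TT_r$ does not depend on the lift of $s$ modulo $r^2$. The sequences $a',a''$ are bounded by $1$ and supported on $S$. Uniformly in $t$, the function $\Phi$ is supported in $\rho\ll1$, and $\Phi,\partial_\rho\Phi\ll_A(1+|\xi|)^{-A}$. By \eqref{meanzero}, $\int_0^\infty\Phi(\rho,0)\,d\rho=0$.

\subsection{The zero frequency}
Detecting the congruence with additive characters gives
$$
\TT_r(0;d,d')=\frac{\varphi(r)}r\sum_{c\mid r}\frac1{\varphi(c)}\sums_{b\bmod c}\ \sums_{s\bmod c}e\Big(\frac{b(ds^2-d')}c\Big).
$$
The function $\Phi(\cdot,0)$ has bounded variation and integral zero. So its sum over the positive multiples of any positive number is $O(1)$. Writing $\varphi(r)/r=\sum_{h\mid r}\mu(h)/h$, we obtain
$$
\sum_{r\equiv0\bmod c}\frac{\varphi(r)}r\,\Phi(r/R,0)\ll\log X .
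$$
Hence $k=0$ contributes to \eqref{dual} at most a constant times
$$
\frac{\log X}K\sum_{c\ll R}\ \sums_{b\bmod c}\Big(\Big|\sum_da'_de(bd/c)\Big|^2+\Big|\sum_da''_de(bd/c)\Big|^2\Big).
$$
Since $R\le\sqrt X$, the classical large sieve bounds this by $O(\Delta|S|\log X)$.

\subsection{The non-zero frequencies}\label{nonzero}
We may assume $|k|\le K_1:=KX^\eps$. By conjugation and dyadic subdivision we may also assume $K'\le k<2K'$. For real $\xi$ and $m\bmod r^2$, put
$$
\mathcal E_r(\xi,m)=\sum_k\sum_{d}\Phi\Big(\frac rR,\frac kK\Big)a''_{d}\,\TT_r(k;m,d)\,e\Big(-\frac{2k\xi\sqrt{d}}{r^2}\Big).
$$
Since $\sum_{r\ll R}(d,r)\ll X^\eps R$, Cauchy's inequality bounds our part of \eqref{dual} by
\begin{equation}\label{cauchy}
\frac{X^\eps(R|S|)^{1/2}}K\Big(\sum_{r\ll R}\ \sum_{X<m\le2X}\frac{|\mathcal E_r(\sqrt m,m)|^2}{(m,r)}\Big)^{1/2}.
\end{equation}

Let $\ell=r^2/(K_1\sqrt X)$. As $m$ runs over a class modulo $r^2$, the points $\sqrt m$ are $\gg\ell$ apart. Use the inequality
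$$
|\mathcal E(\xi_0)|^2\ll\frac1\ell\int_{\xi_0}^{\xi_0+\ell}\big(|\mathcal E|^2+|\ell\,\partial_\xi\mathcal E|^2\big)\,d\xi ,
$$
and note that $\ell\,\partial_\xi\mathcal E_r$ is a sum of the same shape as $\mathcal E_r$, again with bounded coefficients. The intervals lie in $|\xi|\ll\sqrt X$. Majorize this range by a dilate of $\Omega$, expand the square and integrate. Since $\TT_r(k;m,d)=0$ unless $(m,r)=(d,r)$, we find that the sum over $m$ in \eqref{cauchy} is
\begin{equation}\label{corr}
\ll K_1X\sum_{\substack{k,k_1;\ d,d_1\in S\\ |k^2d-k_1^2d_1|\ll K_1r^2}}\frac{|\mathfrak C|}{(d,r)},\qquad
\mathfrak C=\frac1{r^2}\sum_{m\bmod r^2}\TT_r(k;m,d)\overline{\TT_r(k_1;m,d_1)} .
\end{equation}

To evaluate $\mathfrak C$, call the two summation variables $s$ and $\sigma s$, and write $m=\bar s^2(d+r\tau)$ with $\tau\bmod r$. The conditions of summation reduce to $d\sigma^2\equiv d_1\bmod r$. The sum over $\tau$ forces $k\equiv k_1\sigma\bmod r$. The remaining phase is $e(\bar sN_\sigma/r^2)$, where
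$$
N_\sigma=2kd-k_1(d\sigma+d_1\bar\sigma)\equiv0\bmod r .
$$
Summing over $s$ gives a Ramanujan sum:
$$
\mathfrak C=\frac1r\sums_{\substack{\sigma\bmod r\\ d\sigma^2\equiv d_1,\ k\equiv k_1\sigma}}c_r(N_\sigma/r).
$$
There are $O(X^\eps(d,r))$ such $\sigma$, and there are none unless $(k,r)=(k_1,r)$. Moreover
$$
k_1\sigma N_\sigma\equiv k^2d-k_1^2d_1-d(k-k_1\sigma)^2\equiv k^2d-k_1^2d_1\bmod r^2 .
$$
As $|c_r(N)|\le\sum_{c\mid(r,N)}c$, we conclude that
\begin{equation}\label{Cbound}
\frac{|\mathfrak C|}{(d,r)}\ll X^\eps\,\mathbf 1_{(k,r)=(k_1,r)}\sum_{c\mid r}\frac cr\,\mathbf 1_{k^2d\equiv k_1^2d_1\bmod rc}.
\end{equation}

Only $c=r$ needs to be considered. Indeed, fix $(k,r)$ and sort the numbers $k^2d$ into intervals of length $K_1r^2$. The number of pairs in nearby intervals which agree modulo $rc$ is bounded by a constant times the number of such pairs in the same interval. By Cauchy's inequality, that is at most $r/c$ times the number of pairs in the same interval which agree modulo $r^2$.

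Thus the sum of \eqref{corr} over $r$ is at most $X^{1+\eps}K$ times the number of solutions of
$$
k^2d-k_1^2d_1=jr^2,\qquad(k,r)=(k_1,r),\qquad d\in S,\quad |j|\ll K_1,\quad r\ll R .
$$
By \eqref{param}, $K^2\le K\sqrt X=X/R\le|S|$. So Lemma~\ref{count} bounds this number by $X^\eps KR|S|$. Hence \eqref{cauchy} is $\ll X^\eps R\sqrt X|S|=X^\eps\Delta|S|$. This proves Proposition~\ref{sieve}.\qed

\section{Oscillating observables}\label{sec:key}

\begin{proposition}\label{key}
Fix $Z\in\mathfrak g$ and constants $C_k$. Let $T\ge1$ and $Y\ge\frac12$. Let $P$ be a smooth function on $\M$, supported in $\hgt\ge Y$, with $\Sob_k(P)\le C_kT^k$ for all $k\ge0$. Then
$$
B_X(T^{-1}ZP)\ll X^\eps\,T^{2/3}/Y,
$$
uniformly in $X$, $T$, $Y$ and $P$.
\end{proposition}

\begin{proof}
Since $\mu_d=\sum_{t^2\mid d}\nu_{d/t^2}$, the divisor bound and dyadic subdivision reduce us to proving, for all $X$, that
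\begin{equation}\label{keydyadic}
\sum_{X<d\le2X}|\nu_d(T^{-1}ZP)|^2\ll X^{3/2+\eps}\,T^{2/3}/Y .
\end{equation}

We first reduce to $Z=W$. Right translation $\mathsf R_s$ by $a_s$ preserves $\nu_d$, and $\mathsf R_sZ=(\Ad(a_s)Z)\mathsf R_s$. Average over $s$ against a smooth bump function, and expand $\Ad(a_s)Z$ in the basis $H$, $W$, $\Ad(a_1)W$. The measure $\nu_d$ kills the $H$-component, and $\Ad(a_1)W=\mathsf R_1W\mathsf R_{-1}$. Therefore
$$
\nu_d(ZP)=\nu_d(WP'),\qquad P'=\int\eta_1(s)\,\mathsf R_sP\,ds,
$$
for a fixed $\eta_1\in C_c^\infty(\R)$. Both $P'$ and $HP'$ satisfy $\Sob_k\ll_kT^k$. So $f=T^{-1}WP'$ satisfies $|f|,|Hf|\ll1$, and it is supported in $\hgt\gg Y$. We may suppose $Y\ll X$, as otherwise $\nu_d(f)=0$.

By \eqref{mass}, $|\nu_d(f)|\ll X^{1/2+\eps}/Y$. This gives \eqref{keydyadic} when $T_1:=TX^\eps$ exceeds $X^{3/4}$. Otherwise define $R$ and $\Delta$ by \eqref{param}, with $T_1$ in place of $T$. It suffices to prove
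\begin{equation}\label{level}
\lambda^2|S|\ll X^{3/2+\eps}\,T_1^{2/3}/Y,\qquad S=\{X<d\le2X:\lambda<|\nu_d(f)|\le2\lambda\},
\end{equation}
because only $O(\log X)$ dyadic values of $\lambda$ matter. If $|S|<X/R$, then \eqref{level} follows from $\lambda\ll X^{1/2+\eps}/Y$.

Let $|S|\ge X/R$. Multiply Lemma~\ref{sample} by the conjugate phase of $\nu_d(f)$, sum over $d\in S$, and group the pairs $(x,v)$ according to $v$. For some $|a_d|\le1$ supported on $S$ we get
$$
\lambda|S|\ll\frac{\sqrt X}\Delta\sum_v\Big|\sums_{x\in\Lambda_v}a_{q(x)}f(x,v)\Big|+|S|\,X^{1/4+\eps}T_1^{1/3}Y^{-1/2}.
$$
Here $v$ runs over the primitive positive definite classes with $\Delta\le|q(v)|\le2\Delta$ and height $\gg Y$.

Expand $P'(\cdot,v)=\sum_np_v(n)e^{in\theta}$ on the circle above $v$. Then $\sum_n|p_v(n)|^2\ll1$, and $f(\cdot,v)$ has Fourier coefficients $inp_v(n)/T$. Those with $|n|>T_1$ are negligible, since $p_v(n)\ll_k(T/|n|)^k$. Apply Cauchy's inequality in $(v,n)$, and use \eqref{CMcount}, \eqref{mult} and Proposition~\ref{sieve}. The first term above is
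$$
\ll X^\eps\frac{\sqrt X}\Delta\Big(\frac{\Delta^{3/2}}Y\Big)^{1/2}(T_1\Delta|S|)^{1/2}=X^{3/4+\eps}\,T_1^{1/3}\,Y^{-1/2}|S|^{1/2}.
$$
The second term satisfies the same bound, as $|S|\ll X$. This proves \eqref{level}.
\end{proof}

\section{Theta series and smooth observables}\label{sec:theta}

\begin{proposition}\label{smooth}
There are absolute constants $A,\delta>0$ with the following property. Let $F$ be smooth, of mean zero, and supported in $\hgt\le Y$, where $Y\ge2$. Put $N=Y^A\Sob_A(F)$. Then for some $\beta(F)\ge0$,
$$
E_X(F)\ll NX^{-\delta},\qquad B_X(F)=\beta(F)+O(N^2X^{-\delta}).
$$
\end{proposition}

In the proof we allow $A$ to increase and $\delta$ to decrease finitely many times. We use the equidistribution of long closed horocycles \cite{Sarnak}, in the form which follows from exponential mixing \cite{KM}. For $\Gamma'=\SL_2(\Z)$ or $\Gamma_0(4)$, a smooth function $\Psi$ on $\Gamma'\backslash\SL_2(\R)$ with bounded derivatives, and $0<y\le2$,
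\begin{equation}\label{horo}
\int_0^1\Psi(n(u)a(y))\,du=\operatorname{mean}(\Psi)+O\big(y^\delta\Sob_A(\Psi)\big).
\end{equation}

A fixed partition of unity lets us write $F(g)=\sum_{\gamma\in\Gamma}f(\gamma g)$, with $f$ smooth and supported over the region $|\Re z|\le1$, $\frac12\le\Im z\le Y$. For the moment we admit square values of $d$, defining $\mu_d(F)$ by \eqref{mu}.

\subsection{All discriminants}
For $q(x)>0$ put $\phi_0(x)=\int_{\ell_x}f(x,v)\,ds$. Unfolding \eqref{mu} gives $\mu_d(F)=\sum_{q(x)=d}\phi_0(x)$. Since $F$ has mean zero, $\phi_0$ has integral zero on each hyperboloid $q=t$. For $\chi$ smooth and supported in $[1,2]$, let
$$
\phi(x)=\chi(q(x))\,q(x)^{-1/4}\phi_0(x)\in C_c^\infty(\R^3).
$$
Each fixed Schwartz seminorm of $\phi$ is $\ll N_\chi:=N\|\chi\|_{C^A}$, once $A$ is large enough.

Let $\omega$ be the Weil representation attached to $q$, and put $\Theta(h)=\sum_{x\in\Lambda}(\omega(h)\phi)(x)$. Then
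\begin{equation}\label{thetaexp}
\Theta(n(u)a(1/X))=X^{-1/2}\sum_d\chi(d/X)\frac{\mu_d(F)}{d^{1/4}}e(du).
\end{equation}
We recall the transformation law \cite[\S1]{Shintani}. The function $|\Theta|^2$ lives on $\Gamma_0(4)\backslash\SL_2(\R)$. For $\gamma$ above $\SL_2(\Z)$, the value $\Theta(\gamma h)$ is the sum of $(\omega(h)\phi)(x)$ over $x\in\frac14\Lambda$, with bounded coefficients depending on $\gamma$.

For $h$ in the big Bruhat cell, $(\omega(h)\phi)(0)$ is a multiple of an integral $\int\phi(x)e(tq(x))\,dx$, which vanishes. By continuity it vanishes for all $h$. On the Siegel set $h=n(u)a(y)k$, $y\ge\frac12$, the terms with $x\ne0$ are $\ll N_\chi\,y^{3/4}(\sqrt y\,|x|)^{-4}$. Hence $\Theta\ll N_\chi$ everywhere, and the same argument applies to its derivatives up to any fixed order. Now \eqref{thetaexp}, Parseval's identity and \eqref{horo} give, for real $\chi$ and $X\ge\frac12$,
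\begin{gather}
\sum_d\chi(d/X)\frac{\mu_d(F)}{d^{1/4}}\ll N_\chi X^{1/2},\label{first}\\
\sum_d\chi(d/X)^2\frac{|\mu_d(F)|^2}{\sqrt d}=\beta_\chi X+O(N_\chi^2X^{1-\delta}).\label{second}
\end{gather}

Take $\chi$ supported in $[1,1+\eta]$ with $\int\chi(t)^2dt/t=1$. The weight $\int_{1/2}^X\chi(d/t)^2dt/t$ lies in $[0,1]$, equals $1$ for $d\le X$, and vanishes for $d\ge(1+\eta)X$. Integrating \eqref{second} and using positivity, we get
$$
\frac1X\sum_{d\le X}\frac{|\mu_d(F)|^2}{\sqrt d}=\beta_\chi(1+O(\eta))+O\big(N^2\eta^{-O(1)}X^{-\delta}\big).
$$
The case $\eta=1$ shows that the left side is $O(N^2)$, so $\beta_\chi\ll N^2$ for small $\eta$. Therefore the left side converges. Taking $\eta$ to be a small negative power of $X$, we see that it does so with error $O(N^2X^{-\delta})$. In the same way \eqref{first} gives $\sum_{d\le X}\mu_d(F)d^{-1/4}\ll NX^{1-\delta}$; here the range $X<d\le(1+\eta)X$ is handled by Cauchy's inequality.

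\subsection{Square discriminants}
For non-cuspidal $F$ the squares contribute to the main term just found, and must be subtracted. As there are $X/2+O(\sqrt X)$ discriminants up to $X$, the proposition will follow from
\begin{equation}\label{squares}
\mu_{n^2}(F)=c(F)\,n+O(Nn^{1-\delta}),\qquad c(F)\ll N .
\end{equation}

The primitive classes of discriminant $n^2$ are the vertical geodesics from $b/n$ to $\infty$, with $b\bmod n$ invertible. An element of $\Gamma$ taking $b/n$ to $\infty$ carries the part below $1/n$ to the part above $1/n$ of the geodesic at $-\bar b/n$, with reversed orientation. Let $F^+$ be the sum of $F$ and its time reversal, and expand $F^+(n(u)a(y))=\sum_mF_m(y)e(mu)$. Then
\begin{equation}\label{nusq}
\nu_{n^2}(F)=\sum_mc_n(m)\int_{1/n}^YF_m(y)\frac{dy}y .
\end{equation}
By \eqref{horo}, $F_0(y)\ll Ny^\delta$. For $m\ne0$ we claim that
\begin{equation}\label{Fm}
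F_m(y)\ll N|m|^\eps y^{1/5}(1+|m|y)^{-2}.
\end{equation}

The last factor is gained by differentiating twice along the horocycle, so we may ignore it, and we may assume $y<\frac12$. Write $F^+=\sum_\gamma f^+(\gamma\,\cdot)$ as above. The Bruhat decomposition and Poisson summation give
$$
F_m(y)=\sum_{c\ge1}\sum_{l\in\Z}S(l,m;c)\iint f^+\Big(n(t)\begin{pmatrix}0&-1/c\\c&0\end{pmatrix}n(u)a(y)\Big)e(-lt-mu)\,dt\,du,
$$
with the usual Kloosterman sums. The integrand vanishes unless $c\ll y^{-1/2}$ and $|u|\ll\sqrt y/c$. Integrating by parts in $t$, we see that the integral is $\ll N(1+|l|)^{-2}\sqrt y/c$. Weil's bound $S(l,m;c)\ll(m,c)^{1/2}c^{1/2+\eps}$ now yields \eqref{Fm}.

Since $|c_n(m)|\le(m,n)$, the terms $m\neq0$ contribute $O(Nn^{4/5+\eps})$ to \eqref{nusq}. So $\nu_{n^2}(F)=c(F)\varphi(n)+O(Nn^{1-\delta})$ with $c(F)=\int_0^YF_0(y)\,dy/y$. Summing over the divisors of $n$ proves \eqref{squares}, and with it Proposition~\ref{smooth}.\qed

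\section{Counterexamples}\label{sec:counter}

\subsection{A cuspidal bump function}
Let $T\ge1$. For $g=\left(\begin{smallmatrix}a&b\\c&a'\end{smallmatrix}\right)$ and $\tau=1,2$, put
$$
\zeta_\tau(g)=\tfrac12\big(a+a'-i(\tau b-c/\tau)\big),\qquad
\kappa(g)=T^{5/2}\prod_{\tau=1,2}\big(1+T(\zeta_\tau(g)^2-1)\big)^{-21}.
$$
We have $|\zeta_\tau|^2=1+\frac14(a-a')^2+\frac14(\tau b+c/\tau)^2$. For any $|\zeta|\ge1$,
$$
|1+T(\zeta^2-1)|\gg1+T|\zeta^2-1|,\qquad|\zeta^2-1|\ge\max(|\zeta|^2-1,|\Im\zeta|).
$$
Setting $\mathfrak n(g)=|b|+|c|+(a-a')^2$, we deduce that
\begin{equation}\label{kappa}
|\kappa(g)|+T^{-1}|\nabla\kappa(g)|\ll T^{5/2}(1+T\mathfrak n(g))^{-21},
\end{equation}
for derivatives on either side. The set $\mathfrak n\le\rho$ has measure $O(\rho^{5/2})$, so the right side has integral $O(1)$.

For fixed $g_1,g_2\in G$, the function $\zeta_\tau(g_1n(u)g_2)$ is a non-zero multiple of $u+z_2-\bar z_1$, for two points $z_1,z_2$ of the upper half-plane. Hence it has modulus at least $1$ throughout $\Im u\ge0$. Moving the contour upwards gives $\int_\R\kappa(g_1n(u)g_2)\,du=0$. It follows by unfolding that for any measurable $f$ on $\M$ with $|f|\le1$, the function
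\begin{equation}\label{Fconv}
F(g)=\int_Gf(h)\kappa(h^{-1}g)\,dh
\end{equation}
is cuspidal. By \eqref{kappa} it is $O(1)$ and has Lipschitz constant $O(T)$.

Let $x_0=[0,1,0]$, and define $\phi(hx_0)=\int_\R\kappa(ha_s)\,ds$ on the hyperboloid $q=1$. Direct calculation gives $\phi(x_0)\asymp T^2$. Since either $aa'\ge\frac12$ or $|bc|\ge\frac12$, we have $\int(1+T\mathfrak n(ha_s))^{-1}ds\ll T^{-1/2}$. Also $1+T|gx_0-x_0|\ll(1+T\mathfrak n(g))^2$. So \eqref{kappa} shows that $\nabla\phi\ll T^3$ near $x_0$, and that for a small constant $c_0>0$,
\begin{equation}\label{phi}
\phi(y)\ll T^2(1+T|y-x_0|)^{-10},\qquad|\phi(y)|\gg T^2\ \text{ if }|y-x_0|\le c_0/T .
\end{equation}

\begin{lemma}\label{bad}
For every large $X$ there is a cuspidal $F_X\ll1$, with Lipschitz constant $O(X^{3/4})$, such that $B_X(F_X)\gg X^{1/2}$.
\end{lemma}

\begin{proof}
Take $T=CX^{3/4}$ with $C$ a large constant, and write $\hat y=y/\sqrt{q(y)}$. For $F$ as in \eqref{Fconv}, unfolding gives
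$$
\sum_{d\le X}\mu_d(F)=\int_\M f(h)\Psi(h)\,dh,\qquad\Psi(h)=\sum_y\phi(h^{-1}\hat y),
$$
where $y$ runs over the vectors of $\Lambda$ with $0<q(y)\le X$ non-square. We take $f$ to be the conjugate phase of $\Psi$. By Cauchy's inequality it suffices to show that $\int_\M|\Psi|\gg X^{3/2}$.

Fix a small neighbourhood $O$ of the identity which injects into $\M$, and a relatively compact neighbourhood $O'$ of the identity inside it. Let $\mathcal X$ be the set of primitive $x$ with $\hat x\in O'x_0$ and with $X/2<q(x)\le X$ non-square. Then $|\mathcal X|\asymp X^{3/2}$.

We claim that there are $O(X^3(\rho^2+\rho^3))$ pairs with $x\in\mathcal X$, $y\ne x$ and $|\hat y-\hat x|\le\rho$. For $\rho\gg1$ this is clear, since $|y|\ll\rho\sqrt X$. For small $\rho$, the vectors $x,y$ are not parallel. Their cross product $w$ satisfies $0<|w|\ll X\rho$, and $(x,w)$ determines $y$ up to $O(1)$ choices. Given $w$, there are $O(1+X\gcd(w)/|w|)$ primitive $x\perp w$ with $|x|\ll\sqrt X$. Summing over $w$ proves the claim.

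Consequently
$$
\sum_{x\in\mathcal X}\sum_{y\ne x}(1+T|\hat y-\hat x|)^{-10}\ll X^3/T^2=X^{3/2}/C^2,
$$
and the inner sum is $O(C^{-2})$ for at least half of the $x\in\mathcal X$. For these $x$, consider the sets $\{h\in O:|h^{-1}\hat x-x_0|\le c_0/T\}$. If $C$ is large they are disjoint, and each has measure $\gg T^{-2}$. By \eqref{phi}, $|\Psi|\gg T^2$ on each of them. Hence $\int_\M|\Psi|\gg X^{3/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{sharp}}
We have $\|F_X\|_\alpha\ll X^{3\alpha/4}$ and $B_X(F_X)^{1/2}\gg X^{1/4}$. For $\alpha<\frac13$, apply the uniform boundedness principle to the seminorms $B_X^{1/2}$ on the cuspidal subspace of $\Hol^\alpha$.

For the endpoint, put $X_n=16^n$ and $g_n=2^{-n}F_{X_n}$, for large $n$. Then $g_n\ll2^{-n}$, its Lipschitz constant is $O(4^n)$, and $B_{X_n}(g_n)\ge c_1>0$. For any sequence $\sigma$ with values in $\{-1,0,1\}$, the sum $F^\sigma=\sum_n\sigma_ng_n$ is a cuspidal element of $\Hol^{1/3}$.

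Suppose that $B_X(F^\sigma)$ converges for every $\sigma$. For each $X$ it is continuous in $\sigma$, in the product topology. By Baire's theorem there are $X_*$ and a cylinder set on which
$$
|B_X(F^\sigma)-B_{X_*}(F^\sigma)|\le c_1/4\quad\text{for all }X\ge X_* .
$$
Pick a finitely supported $\sigma$ in the cylinder. For large $n$, the functions $F^\sigma\pm g_n$ also come from the cylinder. The parallelogram law then gives $|B_{X_n}(g_n)-B_{X_*}(g_n)|\le c_1/2$. This is a contradiction, since $B_{X_*}(g_n)\to0$.\qed

\subsection{Proof of Theorem~\ref{length}}
The condition $\epsilon_d\le L$ implies $du^2=t^2-4$ for some $t\le L+1$, so it holds for $O(L^{1+\eps})$ discriminants. These include $d=t^2-4$ for $3\le t\le L$. Let $\mathcal Z$ be the union of the geodesics of the latter discriminants. Its length is $O(L^{2+\eps})$.

Put $\rho=L^{-1-\eps}$ and $f=\max(0,1-\operatorname{dist}(\cdot,\mathcal Z)/\rho)$. The mean of $f$ is $O(L^{2+\eps}\rho^2)=o(1)$. Let $F$ be $f$ minus its mean. By the class number formula and Siegel's theorem, $\mu_d(F)\gg d^{1/2-\eps}$ for $d=t^2-4$ as above. So $B_L^{len}(F)\gg L^{1-O(\eps)}$, whereas $\|F\|_\alpha^2\ll L^{2\alpha+O(\eps)}$. As $\alpha<\frac12$, the uniform boundedness principle gives an element of $\Hol^\alpha$ with unbounded $B^{len}_L$. Its variance $B_X$ converges by Theorem~\ref{main}.\qed

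\section{Proof of the main theorem}\label{sec:main}

Let $\frac13<\alpha\le1$ and $\|F\|_\alpha\le1$. We shall use that $B_X^{1/2}$ is a seminorm which dominates $|E_X|$.

\subsection{Removing the high frequencies}
Fix an even bump function $\eta$ of integral one, supported near $0\in\mathfrak g$. For $t\ge1$ and $Z=\sum z_iZ_i$, define
\begin{align*}
F_t(g)&=\int_{\mathfrak g}F(g\exp(Z/t))\,\eta(Z)\,dZ,\\
P_{i,t}(g)&=\int_{\mathfrak g}F(g\exp(Z/t))\,z_i\,\eta(Z)\,dZ .
\end{align*}
Then $F_t$ has mean zero and $\Sob_k(F_t)\ll_kt^k$. Since $z_i\eta$ has integral zero, $\Sob_k(P_{i,t})\ll_kt^{k-\alpha}$ for all $k\ge0$. Because $Z$ commutes with $\exp(Z/t)$, we have $\partial_tF_t=-t^{-2}\sum_iZ_iP_{i,t}$. Hence
$$
F-F_T=-\sum_i\int_T^\infty t^{-1}Z_iP_{i,t}\,\frac{dt}t,
$$
with uniform convergence. Proposition~\ref{key} and Minkowski's inequality give
\begin{equation}\label{high}
B_X(F-F_T)^{1/2}\ll X^\eps\int_T^\infty t^{1/3-\alpha}\frac{dt}t\ll X^\eps\,T^{1/3-\alpha}.
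\end{equation}
This is where the hypothesis $\alpha>1/3$ is used.

\subsection{Removing the cusp}
Let $T\ge2$ and $Y=T^4$. In the region $\hgt>1$ use coordinates $(u,y,\theta)$, with volume element $y^{-2}du\,dy\,d\theta$. Put
$$
P(u,y,\theta)=-\int_0^\infty F_T(u,e^sy,\theta)\,e^{-s}\,ds .
$$
Then $\operatorname{div}(P\,y\partial_y)=y\partial_yP-P=F_T$, and $\Sob_k(P)\ll_kT^k$ in this region. Let $\chi$ be smooth, equal to $0$ on $(0,1]$ and to $1$ on $[2,\infty)$. Define
$$
F^\sharp=\operatorname{div}\big(\chi(y/Y)P\,y\partial_y\big),\qquad F^\flat=F_T-F^\sharp .
$$
The $Z_i$ are divergence free, and $y\partial_y$ is a combination of them whose coefficients are smooth functions of $\theta$. So $F^\sharp=\sum_iZ_iP_i$, with $P_i$ supported in $\hgt\ge Y$ and $\Sob_k(P_i)\ll_kT^k$. In particular $F^\sharp$ has mean zero. By Proposition~\ref{key}, $B_X(F^\sharp)\ll X^\eps T^{8/3}/Y=X^\eps T^{-4/3}$. Together with \eqref{high}, this gives
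\begin{equation}\label{approx}
B_X(F-F^\flat)^{1/2}\ll X^\eps\,T^{1/3-\alpha}.
\end{equation}
The function $F^\flat$ has mean zero, is supported in $\hgt\le2Y$, and satisfies $\Sob_k(F^\flat)\ll_kT^k$. Proposition~\ref{smooth} applies to it with $N\ll T^{5A}$.

\subsection{Existence of the variance}
Let $A,\delta$ be as in Proposition~\ref{smooth}, and take $T=2X^{\delta/20A}$. By that proposition and \eqref{approx}, there is $\delta_1=\delta_1(\alpha)>0$ such that $E_X(F)\ll X^{-\delta_1}$ and
$$
B_{X'}(F)^{1/2}=\beta(F^\flat)^{1/2}+O(X^{-\delta_1})\qquad\text{for all }X\le X'\le X^2 .
$$
So $B_{X'}(F)^{1/2}-B_X(F)^{1/2}\ll X^{-\delta_1}$ in this range. Summing along $X,X^2,X^4,\dots$ shows that $B_X(F)^{1/2}$ converges with error $O(X^{-\delta_1})$. The limit is $O(1)$, since $B_5(F)\ll1$. Polarization now gives the first assertions of Theorem~\ref{main}.

\subsection{The spectral formula}
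Let $F$ be cuspidal. For $\Psi$ cuspidal write $b_j(\Psi)=c_jL(\frac12,\pi_j)V^{sym}(\Pi_j\Psi)$. By exponential decay of correlations \cite{Ratner}, each $b_j$ is defined and continuous for the H\"older norms.

The function $F_T$ is a smooth vector of $L^2_{cusp}(\M)$. So it is a limit, in every $L^2$-Sobolev norm, of finite sums of $\SO(2)$-finite vectors from the $\UU_j$. On cuspidal functions, a Sobolev norm of high order dominates the norm of $\Hol^1$, on which $B$ is bounded. Hence \eqref{LRS} and the orthogonality of the $\UU_j$ give $B(F_T)=\sum_jb_j(F_T)$, with non-negative terms. The same holds for $F_{T'}-F_T$.

Fix $\frac13<\alpha'<\alpha$. Then $F_T\to F$ in $\Hol^{\alpha'}$. By Fatou's lemma,
$$
\sum_jb_j(F-F_T)\le\lim_{T'\to\infty}B(F_{T'}-F_T)=B(F-F_T),
$$
and the right side tends to $0$ as $T\to\infty$. The triangle inequality for the seminorm $(\sum_jb_j)^{1/2}$ gives $B(F)=\sum_jb_j(F)$. Formula \eqref{formula} follows by polarization, and its absolute convergence by Cauchy's inequality. This completes the proof of Theorem~\ref{main}.\qed

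\subsection{Proof of Corollary~\ref{discs}}
We may replace $F$ by $\tilde F=\int_0^1F\circ\Phi^s\,ds$, since $\mu_d(\tilde F)=\mu_d(F)$. Consider a geodesic of the upper half-plane at distance $p\le\rho$ from the centre of a disc of radius $\rho$. It meets the disc in an interval centred at the foot of the perpendicular, of half-length $\operatorname{arcosh}(\cosh\rho/\cosh p)$. The foot is a Lipschitz function of the initial vector, and the half-length is $\frac12$-H\"older. A unit segment meets boundedly many lifts of $D$. Hence $\tilde F\in\Hol^{1/2}$, and Theorem~\ref{main} applies.\qed

\end{document}
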